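# Initiality without Strictness for Virtual Equipment Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Virtual equipment type theory (VETT) is a logic for formal category theory due to New and Licata. Its initiality theorem assumes that the hom types are present, and covers only models in which restriction and the connectives satisfy strict equations. We remove both hypotheses. We first determine exactly when the published rules present a model. Both homs are needed, and even they do not suffice for large categories. Two extra rules give initiality for every set of connectives. We then prove that every model whose connectives exist only up to equivalence, including presheaf objects, is biequivalent to a strict model. Finally, the syntax over any theory is free among these weak models: its interpretation exists and is unique up to an equivalence, which is itself unique up to a unique isomorphism.

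## 1 Introduction

Many theorems of category theory have enriched, internal and indexed versions that share a proof. Formal category theory gives that proof once, in a structure such as a virtual equipment [5]. New and Licata's type theory VETT [15] lets one write such proofs as λ-terms. The terms get their meaning from an initiality theorem [15, Theorem 2]. It states that, for any set of connectives including the hom types, the syntax is initial among hyperdoctrines of split fibrant virtual double categories with chosen connectives.

These models are very rigid. Restriction must be strictly functorial, and tensors and homs must commute with it on the nose. Functors into a presheaf category must be in bijection with profunctors. Even the first condition fails for the usual construction of internal profunctors, where restriction is a pullback. New and Licata note that some of their intended examples, from Shulman's enriched indexed categories [16], would need a strictification theorem.

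Arkor and McDermott [1] and Nasu [14] have since shown how to split restrictions, and Nasu obtains a biadjunction between syntax and semantics for a core calculus with finite products. Splitting restrictions over a fixed vertical category cannot handle all of VETT, as we show in Section 4.2.

In this work we prove the following.

1. The published rules with the unit present a model exactly when both homs are present and every definable category is small (Theorem 1). In particular they cannot compose morphisms of presheaves, so the original theorem needs a correction.
2. With two additional rules, initiality holds for every set of connectives (Theorem 2).
3. Every *weak* model, in which nothing is chosen and the connectives exist up to equivalence, is biequivalent to a strict one (Theorem 3). The same holds for pseudofunctorial hyperdoctrines of weak models (Theorem 4).
4. The syntax is free, up to equivalence, with respect to all weak models (Theorem 5). With extensionality rules it is itself a weak model, and so is initial among them (Corollary 1).

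**Basics of Virtual Double Categories.** We write $V(\Phi;f,g;S)$ for the set of cells with domain the string $\Phi=(R_1,\dots,R_n)$ of horizontal arrows, vertical *frames* $f,g$, and codomain $S$. Composites are written $\phi[\psi_1,\dots,\psi_n]$. For $n=0$ this is $\phi[u]$ with $u$ a vertical arrow. A cell is *globular* if its frames are identities.

A cell $\chi:R'\to R$ framed by $(f,g)$ is *cartesian* if $\chi[-]:V(\Phi;a,b;R')\to V(\Phi;fa,gb;R)$ is always bijective. We then write $R'=R(f,g)$. We call $V$ *fibrant* if all such restrictions exist, and *split* if they are chosen functorially. A globular cell $\kappa:\Theta\to T$ is *opcartesian* if
$$(-)[1,\kappa,1]:V(\Phi,T,\Psi;f,g;S)\to V(\Phi,\Theta,\Psi;f,g;S)$$
is always bijective. We use the axiom of choice, and pass to larger Grothendieck universes when needed.

**Outline.** Section 2 recalls the syntax and adds the new rules. Section 3 shows what the published rules cannot derive. Section 4 contains the coherence and initiality theorems, and Section 5 discusses related work. Three proofs are in the appendix.

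## 2 Syntax of VETT

VETT has judgments for categories, objects, sets and elements. They denote the objects, vertical arrows, horizontal arrows and globular cells of a split virtual double category with a class of *small* objects. All four are indexed by a context of extensional dependent type theory. We fix a set $\mathcal S$ of connectives and describe each by its universal property.

### 2.1 Set Connectives

Each set connective is a horizontal arrow equipped with *universal cells*.

- A *unit* is an opcartesian cell $\eta:()\to U_A$. We speak of a *pre-unit* if the bijection is required only for empty $\Phi$ and $\Psi$. A virtual equipment is a fibrant virtual double category with all units.
- A *tensor* of $P:A\nrightarrow C$ and $Q:C\nrightarrow B$ is an opcartesian cell $(P,Q)\to P\odot Q$ whose restrictions $(P(f,1),Q(1,g))\to(P\odot Q)(f,g)$ are also opcartesian.
- A *right hom* of $P:B\nrightarrow C$ and $Q:A\nrightarrow C$ is a globular cell $\varepsilon:(P\triangleright Q,P)\to Q$ such that, for every cartesian $\pi:P'\to P$ framed by $(v,1)$, the map
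$$\varepsilon[-,\pi]:V(\Phi;f,v;P\triangleright Q)\to V(\Phi,P';f,1;Q)$$
is bijective. A *left hom* is the mirror image.
- Nullary and binary *products* have globular projections that are universal for cells with any domain and frames.

In tensors and homs we call $C$ the *bound* object and require it to be small, as the model in locally small categories demands. The printed hom rules of [15] put this premise on $B$ instead. Our countermodels satisfy both versions.

### 2.2 Category Connectives

Each category connective classifies *cones*, as follows.

| Connective | Cone with vertex $I$ |
|---|---|
| $1$ | no data |
| $A\times B$ | $a:I\to A$ and $b:I\to B$ |
| graph $\mathrm{Gr}\,R$ of $R:A\nrightarrow B$ | $a$, $b$ and a nullary cell into $R$ framed by $(a,b)$ |
| $\mathcal P^-C$, with $C$ small | a horizontal arrow $C\nrightarrow I$ |
| $\mathcal P^+C$, with $C$ small | a horizontal arrow $I\nrightarrow C$ |

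A cone $\omega$ with vertex $W$ is *strictly universal* if restriction $p\mapsto\omega p$ is a bijection from vertical arrows $I\to W$ to cones with vertex $I$.

**Definition 1.** A *strict model* is a split virtual double category with small objects, and with chosen universal cells and strictly universal cones for the connectives in $\mathcal S$. Tensors, homs and products, with their cells, must commute strictly with restriction at the unbound objects. The object $1$ is small, and so are $A\times B$ and $\mathrm{Gr}\,R$ when $A$ and $B$ are. *Strict morphisms* preserve all of this structure. A *pre-model* is the same with pre-units in place of units.

Strict models are the algebras of a generalized algebraic theory [3], so they have limits and free algebras.

### 2.3 Type Connectives

A *strict hyperdoctrine* is a category with families $\mathcal C$ and a functor from $\mathcal C^{op}$ to strict models, equipped with the type connectives in $\mathcal S$. Apart from $\Pi$, $\Sigma$ and $\mathrm{Id}$, these are SmallCat, Cat, Fun, Prof and $\forall$. They are stable under substitution, and their terms correspond naturally to small objects, objects, vertical arrows, horizontal arrows and globular nullary cells respectively.

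**Construction 1.** *A functor $M$ from any $\mathcal C^{op}$ to strict models extends to a strict hyperdoctrine on presheaves over $\mathcal C$ with all type connectives. The same holds for pre-models.*

*Proof.* Presheaves model $\Pi$, $\Sigma$ and $\mathrm{Id}$ [8]. For a presheaf $Z$, let $M^Z$ be the limit of the $M^\Gamma$ over the elements $(\Gamma,z)$ of $Z$. The type $\mathrm{Fun}\,A\,B$ sends $(\Gamma,z)$ to the set of vertical arrows $A_z\to B_z$. Its terms are by definition the vertical arrows $A\to B$ of $M^Z$. The other four types are defined in the same way. ∎

For $\mathcal C=1$ this is [15, Construction 3].

As in [15], we take the syntax to be freely generated by its rules. Its judgments and substitutions are those of an indexed split virtual double category [15, Construction 2]. The rules for a connective state its universal property for globular cells, and its stability under substitution. The property for other frames follows by restricting the codomain. The one exception is the unit, whose elimination rule allows no surrounding context and so describes a pre-unit. Thus the published syntax $\mathrm{VETT}(\mathcal S)$ is the initial hyperdoctrine of *pre-models*.

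### 2.4 Action Rules

If the unit is in $\mathcal S$, we obtain $\mathrm{VETT}^+(\mathcal S)$ by adding two element formers for each set $\alpha;\beta\vdash P$. Otherwise we add nothing.
$$\frac{\Phi\vdash f:a'\to a\qquad\Psi\vdash s:P[a;b]}{\Phi,\Psi\vdash\mathrm{lact}_P(f,s):P[a';b]}\qquad\frac{\Phi\vdash s:P[a;b]\qquad\Psi\vdash g:b\to b'}{\Phi,\Psi\vdash\mathrm{ract}_P(s,g):P[a;b']}$$
Here $\Phi,\Psi$ joins two contexts at their common object variable. Substitution acts on the arguments, so no explicit substitutions are needed. The equations are
$$\begin{aligned}
&(\beta)&&\mathrm{lact}_P(\mathrm{id}_a,s)=s=\mathrm{ract}_P(s,\mathrm{id}_b),\\
&(\eta_l)&&t=t[\mathrm{id}_\alpha/z,\ \alpha/\alpha',\ \mathrm{lact}_P(z,y)/y]&&\text{in context }\dots,\alpha,\ z:\alpha\to\alpha',\ \alpha',\ y:P,\dots\\
&(\eta_r)&&t=t[\mathrm{ract}_P(y,z)/y,\ \alpha'/\alpha,\ \mathrm{id}_{\alpha'}/z]&&\text{in context }\dots,y:P,\ \alpha,\ z:\alpha\to\alpha',\ \alpha',\dots
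\end{aligned}$$

## 3 Formal Category Theory in VETT

We show that some basic constructions cannot be carried out with the published rules. In both pre-models below, objects are sets, vertical arrows are functions, and a horizontal arrow is a function $A\times B\to\Omega$. Restriction is precomposition, and there is at most one cell with a given boundary. Products of categories are products of sets, and $\mathcal P^\pm C=\Omega^C$. Set connectives are given by pointwise formulas, so they commute strictly with restriction. The pre-unit is the Kronecker delta $\delta$.

**Construction 2.** *There is a pre-model of all connectives except the left hom in which some $R$ between small objects admits no globular cell $(R,U)\to R$.*

*Proof.* Let every set be small and let $\Omega=\{0<m<1\}$. Put $x\otimes y=y$ for $x\neq0$ and $0\otimes y=0$. This operation is associative and preserves joins in each variable. It satisfies $1\otimes y=y$ and $x\le x\otimes1$.

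Write $\langle x_1,\dots,x_n\rangle$ for the product of a list, with $\langle\rangle=1$. A cell exists when
$$\langle R_1(a_0,a_1),\dots,R_n(a_{n-1},a_n)\rangle\le S(fa_0,ga_n)$$
for all $a_i$. Cells compose because $\langle\vec x,\vec y\rangle\le\langle\vec x\rangle\otimes\langle\vec y\rangle$, also for empty lists.

Tensors are $\bigvee_cP(a,c)\otimes Q(c,b)$ and products are meets. The right hom takes the value $1$ at $(a,b)$ if $P(b,c)\le Q(a,c)$ for all $c$, and $0$ otherwise. Its universal property holds because $\langle\vec x,y\rangle\le z$ exactly when $\langle\vec x\rangle=0$ or $y\le z$. A cell $\delta\to S$ and a nullary cell into $S$ both exist exactly when $S(fa,ga)=1$ for all $a$. So $\delta$ is a pre-unit, and $\mathrm{Gr}\,R=R^{-1}(1)$.

Finally, take $R=m$ on a one-point set. Then $m\otimes1=1\not\le m$. ∎

**Construction 3.** *There is a pre-model of all connectives in which $\mathcal P^\pm1$ admit no globular cell $(U,U)\to U$.*

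*Proof.* Let the small sets be the finite ones. Let $\Omega=\mathbb N$, and read nonzero values as true. A nullary cell exists when $S(fa,ga)$ holds for all $a$. For $n\ge1$, a cell exists when the inner objects $A_1,\dots,A_{n-1}$ carry equivalence relations with finitely many classes such that
$$R_1(a_0,a_1)\wedge a_1\sim a_1'\wedge R_2(a_1',a_2)\wedge\dots\wedge R_n(a_{n-1}',a_n)\ \Rightarrow\ S(fa_0,ga_n).$$

Consider a composite $\phi[\psi_1,\dots,\psi_n]$, with $\psi_i$ framed by $(f_{i-1},f_i)$. Inside the domain of each $\psi_i$ we keep its relations. Any other inner object lies between the nonempty domains of some $\psi_j$ and $\psi_{k+1}$, with $\psi_{j+1},\dots,\psi_k$ nullary. There we pull back the $k$-th relation of $\phi$ along $f_k$. Given $a\sim a'$, evaluating the nullary cells at $a$ supplies the hypotheses of $\phi$. Nullary cells at the two ends are evaluated at the end elements. So cells compose.

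Define the set connectives by the usual formulas for relations, with values in $\{0,1\}$, and let $\mathrm{Gr}\,R$ be the set where $R$ holds. Nullary and unary cells are ordinary implications, so $\delta$ is a pre-unit and the graph is universal. For products, intersect the equivalence relations. For tensors and homs, one direction of the bijection follows from reflexivity of $\sim$. For the other direction we must supply a relation at the new inner object:

- For a tensor, use equality on the finite bound object.
- For $P\triangleright Q$ with $P:B\nrightarrow C$, put $b\sim b'$ when $P(b,-)$ and $P(b',-)$ hold at the same points, and pull back along the frame. There are finitely many classes if either $B$ or $C$ is finite. Left homs are symmetric.

A globular cell $(\delta,\delta)\to\delta$ forces $\sim$ to be equality. This is impossible on $\mathcal P^\pm1=\mathbb N$. ∎

**Theorem 1.** *Let $\mathcal S$ contain SmallCat and Prof, so that categories and profunctors can be assumed. Then $\mathrm{VETT}(\mathcal S)$ is a strict hyperdoctrine, and hence the initial one, if and only if either*

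1. *the unit is not in $\mathcal S$, or*
2. *both homs are in $\mathcal S$, and none of Cat, $\mathcal P^+$, $\mathcal P^-$ is.*

*Proof.* In case 1, pre-models are strict models. In case 2 every definable category is small, and the argument of [15, Appendix A.3] applies. Namely, the homs move $\Phi$ and $\Psi$ into the codomain, which reduces the unit property to the pre-unit property.

Conversely, suppose the syntactic pre-units are units. Then there are elements $(R,U)\to R$ and $(U,R)\to R$ for every set $R$. By Construction 1 these can be interpreted in any pre-model. If a hom is missing, take $R$ to be a variable, and Construction 2 or its mirror image gives a contradiction. If Cat or a presheaf connective is present, take $R$ to be the unit of a category denoting $\mathbb N$ in Construction 3. ∎

The models of [15, Appendix C] have units at all objects. So [15, Theorem 2] needs the further hypothesis that every definable category is small. Its soundness half is unaffected.

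## 4 Semantics

We begin with the strict statement.

**Theorem 2 (Initiality).** *For every $\mathcal S$, the syntax $\mathrm{VETT}^+(\mathcal S)$ is the initial strict hyperdoctrine.*

*Proof.* We show that the algebras for the rules are exactly the strict hyperdoctrines. Interpreting $\mathrm{lact}_P$ amounts to giving a globular cell $\lambda_P:(U,P)\to P$. The equations say that $\lambda_P[\eta,1]=1$, and that $\phi=\phi[1,\eta,\lambda_P,1]$ for every $\phi$ with domain $(\Phi,U,P,\Psi)$. Hence precomposition with $\lambda_P$ is inverse to precomposition with $\eta$ whenever $U$ has a right neighbour. The rule $\mathrm{ract}$ covers a left neighbour, and the published rule covers $U$ alone. So $\eta$ is opcartesian.

Conversely, if $\eta$ is opcartesian then $\lambda_P[\eta,1]=1$ has a unique solution. The two sides of $(\eta_l)$ agree after precomposition with $\eta$, so they are equal. By uniqueness, $\lambda_P$ is preserved by reindexing and by all strict morphisms. The same holds for $\mathrm{ract}$. ∎

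A *theory* $T$ is a well-ordered list of declarations. Each is a symbol for a small or large category, a functor, a profunctor or an element, or an equation between elements. Its sort may use earlier symbols and the set and category connectives. Let $\mathrm{Syn}(T)$ be the fibre over the empty context of $\mathrm{VETT}^+(\mathcal S)$ extended by $T$.

**Lemma 1.** *$\mathrm{Syn}(T)$ is the free strict model on $T$, whichever type connectives are present.*

*Proof.* Let $(\mathcal C,V)$ be the syntax, $M$ the free strict model, and $i:M\to V^1=\mathrm{Syn}(T)$ the canonical map. Glue $\mathcal C$ along global sections [10]. A context is then a pair $(\Gamma,\,Y\to\mathcal C(1,\Gamma))$ with $Y$ a set. A type is a type $A$ over $\Gamma$ together with a set for each $y\in Y$ and each closed term of $A[y]$. This category with families has $\Pi$, $\Sigma$ and $\mathrm{Id}$ strictly over those of $\mathcal C$.

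Assign to $(\Gamma,Y)$ the strict model $V^\Gamma\times_{(V^1)^Y}M^Y$. Interpret the other five type connectives by attaching to a closed term the set of its $i$-preimages of the required sort. This gives a strict hyperdoctrine that interprets $T$ and projects strictly to the syntax. By initiality the projection has a section. At the empty context the section gives a strict $r:V^1\to M$ with $ir=1$. Also $ri=1$, since $ri$ fixes the symbols. ∎

### 4.1 Weak Models

To treat fragments with and without units together, we axiomatize isomorphisms between vertical arrows.

**Definition 2.** A virtual double category *has isomorphisms* if its vertical category $K$ is enriched in groupoids and these act on the frames of cells. That is, a cell $\phi$ framed by $(f,g)$ and isomorphisms $\rho:f\cong f'$ and $\rho':g\cong g'$ give, functorially, a *reframed* cell $\rho\cdot\phi\cdot\rho'$ with frames $(f',g')$. Writing $\circledast$ for horizontal composition in $K$, we require
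$$(\rho\cdot\phi\cdot\rho')[\rho_0\cdot\psi_1\cdot\rho_1,\dots,\rho_{n-1}\cdot\psi_n\cdot\rho_n]=(\rho\circledast\rho_0)\cdot\phi[\psi_1,\dots,\psi_n]\cdot(\rho'\circledast\rho_n).\tag{R}$$
For $n=0$ and $\rho_0:u\cong u'$, the two brackets are $[u']$ and $[u]$.

One may always take only identities. In a virtual equipment one may instead take the *natural isomorphisms*, which are the invertible 2-cells of its vertical 2-category [5]. These are nullary cells into units. Then $\rho\cdot\phi\cdot\rho'$ is the action $(U,S,U)\to S$ applied to $(\rho^{-1},\phi,\rho')$. Every cell commutes with these actions by the universal property of units, and this gives (R).

By (R), reframing preserves cartesian cells.

**Definition 3.** A *$K$-fibration* is a category $G$ fibred in groupoids over the underlying category of $K$, with projection $|{-}|$, and with the following action. Each arrow $m$ and each $\rho:|m|\cong u$ give a parallel arrow $\rho\cdot m$ over $u$. This is functorial in $\rho$ and satisfies $(\rho\cdot m)(\rho'\cdot m')=(\rho\circledast\rho')\cdot(mm')$. A *morphism* is a functor over $K$ that commutes with the action.

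An object $*$ of $G$ is *generic* if every $x$ has an arrow to $*$, and any two arrows $m,m':x\to *$ satisfy $m'=\rho\cdot m$ for exactly one $\rho$.

Given a generic object, we choose arrows $t_x:x\to *$ with $t_*=1$. Then $x\mapsto|t_x|$ is an equivalence
$$G_I\simeq K(I,|{*}|),\tag{1}$$
where $G_I$ is the fibre over $I$. It sends $m:x\to x'$ to the $\rho$ with $t_{x'}m=\rho\cdot t_x$. Morphisms that are equivalences on fibres preserve and reflect generic objects. An arrow between generic objects lies over an equivalence.

We use three kinds of example.

- The fibration $yA$ has as objects the arrows $a:I\to A$. An arrow $a\to a'$ over $u$ is an isomorphism $a\cong a'u$, and $\rho$ acts by whiskering. The identity of $A$ is generic.
- Horizontal arrows and cartesian cells form a $(K\times K)$-fibration $\mathrm{Cart}$.
- The cones for each category connective form a $K$-fibration. For $1$ it is $K$, and for $A\times B$ it is $yA\times_KyB$. For a graph, an arrow $(a,b,s)\to(a',b',s')$ over $u$ is a pair $\theta:a\cong a'u$ and $\theta':b\cong b'u$ with $\theta\cdot s\cdot\theta'=s'[u]$. For $\mathcal P^-C$ the arrows over $u$ are cartesian cells framed by $(1,u)$, and $\mathcal P^+C$ is dual.

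A cone is thus generic when it is universal up to equivalence of groupoids.

**Definition 4.** A *weak model* is a fibrant virtual double category with isomorphisms and small objects, in which the set connectives of $\mathcal S$ have universal cells and the category connectives have generic cones. We require a generic cone with small vertex in the cases listed in Definition 1. Nothing is chosen.

**Definition 5.** A *pseudofunctor* $F$ is a normal pseudofunctor of the enriched vertical categories, together with an action on horizontal arrows and cells. This action preserves boundaries, identity cells and reframing. It preserves composites up to reframing along the constraints $Fg\circ Ff\cong F(gf)$.

It is a *biequivalence* if it is

- surjective on objects and on small objects,
- an equivalence on each groupoid of vertical arrows,
- surjective on horizontal arrows between given objects, and
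- bijective on cells with a given boundary.

An *interpretation* of a strict model in a weak model is a pseudofunctor that preserves small objects, cartesian cells and universal cells, and sends the chosen cones to generic cones. The strict model carries only identity isomorphisms unless we say otherwise.

**Lemma 2 (Comparison).** *Take two instances $c'$ and $c$ of a set connective in a weak model. Suppose given vertical arrows from the objects of $c'$ to those of $c$, and cartesian cells framed by them between the horizontal arguments. Suppose the vertical arrow at the bound object, or at the only object in the case of a unit, is an equivalence.*

*Then exactly one cell $c'\to c$ with the given frames commutes with the universal cells, and this cell is cartesian. Moreover, $\varepsilon[-,\pi]$ is bijective for every cartesian $\pi$ whose frame at the bound object is an equivalence.*

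The proof is in Appendix A.1.

### 4.2 Coherence

We replace the objects of a weak model by fibrations of generalized elements. The connectives can then be defined pointwise, as they are for ordinary categories.

**Lemma 3 (Yoneda).** *Let $G$ and $D$ be $K$-fibrations, and let $*$ be generic in $G$. Evaluation at $*$ maps the groupoid of morphisms $G\to D$ and natural transformations over $K$ to the fibre $D_{|*|}$. It is surjective on objects and fully faithful.*

*Proof.* Given $d$, choose $n_x:d_x\to d$ over $|t_x|$, with $n_*=1$. Every $k:x\to *$ is uniquely $\rho\cdot t_x$, and we put $\hat k=\rho\cdot n_x$. For $m:x\to x'$, let $fm:d_x\to d_{x'}$ be the unique arrow over $|m|$ with $n_{x'}\,fm=\widehat{t_{x'}m}$. Acting by $\rho$ shows that $\hat k\,fm=\widehat{km}$ for every $k:x'\to *$. Cancelling the cartesian arrows $n_x$ then shows that $f$ preserves identities, composition and the action.

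Given $\nu:f{*}\to f'{*}$ in the fibre, the equation $f'(t_x)\,\nu_x=\nu\,f(t_x)$ determines $\nu_x$. By the action, it holds with any arrow $x\to *$ in place of $t_x$. Naturality at $m:x\to x'$ follows by cancelling $f'(t_{x'})$. ∎

**Construction 4.** For a weak model $X$, define $X^\sharp$ as follows.

- An object is a $K$-fibration with a chosen generic object $*$. It is small if $|{*}|$ is small.
- A vertical arrow is a morphism of $K$-fibrations. It need not preserve $*$.
- A horizontal arrow $G\nrightarrow H$ is a morphism $G\times H\to\mathrm{Cart}$ of $(K\times K)$-fibrations.
- A cell $(R_1,\dots,R_n)\to S$ framed by $(f,g)$ is a family of globular cells of $X$,
$$\phi_{\vec x}:(R_1(x_0,x_1),\dots,R_n(x_{n-1},x_n))\to S(fx_0,gx_n),$$
such that for all arrows $m_i:x_i\to x_i'$,
$$S(fm_0,gm_n)[\phi_{\vec x}]=\phi_{\vec x'}[R_1(m_0,m_1),\dots,R_n(m_{n-1},m_n)].\tag{2}$$
For $n=0$ the right side is $\phi_{x_0'}[\,|m_0|\,]$.

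Cells compose componentwise. Restriction is $S\circ(f\times g)$, and its cartesian cell has identity components, so $X^\sharp$ is split. The isomorphisms are the natural transformations over $K$. They act by $(\rho\cdot\phi\cdot\rho')_{\vec x}=S(\rho_{x_0},\rho'_{x_n})[\phi_{\vec x}]$, and (R) follows from (2).

**Theorem 3 (Coherence).** *For every $\mathcal S$ and every weak model $X$, the virtual double category $X^\sharp$ is a strict model. There is an interpretation $E:X^\sharp\to X$ that is a biequivalence.*

*Proof.* **The biequivalence.** Put
$$EG=|{*}|,\qquad Ef=|t_{f*}|,\qquad ER=R(*,*),\qquad E\phi=S(t_{f*},t_{g*})[\phi_{*\cdots*}].$$
On isomorphisms, $E$ is evaluation at $*$ followed by (1). The constraint $Eg\circ Ef\cong E(gf)$ is the unique $\rho$ with $\rho\cdot(t_{g*}\circ g(t_{f*}))=t_{gf*}$. It is natural and coherent by uniqueness.

Let $\phi$ be framed by $(g,g')$, and let $\vec\psi$ have outer frames $(f,f')$. By (2),
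$$E\phi[E\vec\psi]=S\big(t_{g*}\circ g(t_{f*}),\ t_{g'*}\circ g'(t_{f'*})\big)\big[\phi[\vec\psi]_{*\cdots*}\big].$$
The constraints reframe this to $E(\phi[\vec\psi])$. So $E$ is a pseudofunctor. It sends each chosen cartesian cell to a cartesian cell $S(t_{f*},t_{g*})$.

We have $E(yA)=A$. Lemma 3 and (1) give the condition on vertical arrows. Lemma 3 over $K\times K$ gives the condition on horizontal arrows.

For cells, $E\phi$ and $\phi_{*\cdots*}$ determine each other because $S(t_{f*},t_{g*})$ is cartesian. Given any $\phi_{*\cdots*}$, equation (2) for the arrows $t_{x_i}$ defines each $\phi_{\vec x}$ uniquely. By (R), equation (2) then holds for all arrows $x_i\to *$. The general case follows by composing with the cartesian cell $S(ft_{x_0'},gt_{x_n'})$. So $E$ is a biequivalence.

**Set connectives.** Since $E$ is bijective on cells and preserves composites up to reframing, a cell of $X^\sharp$ is universal whenever its image is. So we may take as $U_G$ any lift of a unit of $EG$.

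Now choose tensors, homs and products in $X$ arbitrarily, and define
$$\begin{aligned}(P\odot Q)(x,y)&=P(x,*)\odot Q(*,y),\\ (P\triangleright Q)(x,y)&=P(y,*)\triangleright Q(x,*),\\ (P\times Q)(x,y)&=P(x,y)\times Q(x,y).\end{aligned}$$
Left homs and nullary products are defined likewise. On arrows we use the comparison cells of Lemma 2. By uniqueness they respect composition and reframing.

Let each universal cell be the one whose component at the generic objects is the chosen cell of $X$. By (2) and the definition of the comparison cells, its component at any $x$ and $y$, with $*$ at the bound object, is again the chosen cell. Restriction substitutes only for $x$ and $y$. Hence these connectives and their cells commute strictly with restriction.

**Products and graphs.** Take $K$ for $1$ and $G\times_KH$ for the product. An object of $\mathrm{Gr}\,R$ is a triple $(x,y,s)$, where $|x|=|y|$ and $s$ is a globular nullary cell into $R(x,y)$. An arrow is a pair $(m,n)$ over a common $u$ with $R(m,n)[s]=s'[u]$. Morphisms into these three fibrations are exactly the cones of $X^\sharp$.

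It remains to find generic objects. By Lemma 3 there are morphisms $i:y(EG)\to G$ with $i(1)=*$. By (1) they are equivalences on fibres. Let $e_a:ia\to *$ be the image of the canonical arrow $a\to1$ over $a$. Send a cone $(a,b,s)$ for $\mathrm{Gr}(ER)$ to $(ia,ib,s')$, where $R(e_a,e_b)[s']=s$. Since $R(e_a,e_b)$ is cartesian, this is a morphism into $\mathrm{Gr}\,R$ that is an equivalence on fibres.

Choose as $*$ the image of a generic cone $(a,b,s)$, with small vertex where required. Then $E$ sends the strictly universal cone to a reframing of $(a,b,s)$, which is generic. Omitting $s$ gives the binary product, and omitting all data gives $1$.

**Presheaves.** An object of $\mathcal P^-G$ over $J$ is a morphism $p$ from $G$ to the fibration of horizontal arrows into $J$ and cartesian cells with right frame $1_J$. An arrow $p\to p'$ over $v$ is a family of cartesian cells $px\to p'x$, framed by $(1,v)$ and natural in $x$. Cartesian lifts and the action are computed pointwise.

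Currying is a bijection from morphisms $G\times H\to\mathrm{Cart}$ to morphisms $H\to\mathcal P^-G$, natural in $H$. So $(x,p)\mapsto px$ is a strictly universal cone. By Lemma 3, the morphism $p\mapsto p{*}$ to the cones for $\mathcal P^-(EG)$ is an equivalence on fibres. Choose as generic object a $p$ for which $p{*}$ is a generic cone. Then $E$ sends the strictly universal cone to $p{*}$. The case of $\mathcal P^+$ is dual. ∎

By Construction 1, every virtual equipment therefore interprets $\mathrm{VETT}^+$, with all type connectives and with whichever other connectives it has up to equivalence. This applies to Shulman's enriched indexed categories for a *pseudo*functor of monoidal categories, the case left open in [15].

*The vertical category must change.* Skeletal locally small categories, with natural isomorphisms, form a weak model of all connectives. In any strict model, vertical arrows $1\to\mathcal P^-C$ and $C\to\mathcal P^+1$ both correspond bijectively to horizontal arrows $C\nrightarrow1$. When $C$ is the walking arrow, there are distinct isomorphic functors $C\to\mathcal P^+1$. A strictification that was bijective on each set of vertical arrows would turn these into distinct isomorphic objects of the skeletal category $\mathcal P^-C$.

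The indexing by contexts need not be strict either. A *weak hyperdoctrine* is a pseudofunctor $X$ from some $\mathcal C^{op}$ to weak models. Its reindexing maps are functors of virtual double categories with isomorphisms. They preserve small objects, cartesian cells, universal cells and generic cones.

**Theorem 4 (Indexed Coherence).** *For every weak hyperdoctrine $X$ there is a functor $M$ from $\mathcal C^{op}$ to strict models and strict morphisms, with interpretations $M^\Gamma\to X^\Gamma$. These are biequivalences and commute with reindexing up to coherent equivalence.*

The proof is in Appendix A.3. Construction 1 then supplies all type connectives over presheaves on $\mathcal C$.

### 4.3 Initiality among Weak Models

We now show that the meaning of the syntax does not depend on the choices made above.

**Definition 6.** An *equivalence* $u:F\simeq F'$ of interpretations has the following *components*:

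- an equivalence $u_A:FA\to F'A$ for each object $A$;
- an isomorphism $u_f:u_B\circ Ff\cong F'f\circ u_A$ for each $f:A\to B$, pseudonatural in $f$;
- a cartesian cell $u_R:FR\to F'R$ framed by $(u_A,u_B)$ for each $R:A\nrightarrow B$.

Every cell $\phi$ must be *natural*, meaning
$$u_f\cdot u_S[F\phi]\cdot u_g=F'\phi[u_{R_1},\dots,u_{R_n}],\tag{3}$$
with right side $F'\phi[u_A]$ if $n=0$.

An *isomorphism* $u\cong u'$ is a family $\mu_A:u_A\cong u'_A$ *compatible* with every $f$ and $R$. This means $u'_f\circ(\mu_BFf)=(F'f\,\mu_A)\circ u_f$ and $u'_R=\mu_A\cdot u_R\cdot\mu_B$.

Let $F$ and $F'$ interpret a strict model $M$. Define $\mathrm{Gl}(F,F')$ to consist of the objects and arrows of $M$, each equipped with a component, and the natural cells. Vertical arrows compose by pasting. For equivalences $u$ and $u'$, define $N(u,u')$ to consist of the pairs $(A,\mu_A)$, the compatible arrows, and all cells between them. Sections of the two projections to $M$ are exactly the equivalences and the isomorphisms.

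**Lemma 4 (Gluing).** *$\mathrm{Gl}(F,F')$ and $N(u,u')$ are strict models, and their projections to $M$ are strict morphisms. For a category connective $W$ with arguments in $N(u,u')$, exactly one $\mu_W$ is compatible with its universal cone.*

The proof is in Appendix A.2.

**Theorem 5 (Weak Initiality).** *Let $\mathcal S$ be any set of connectives, $T$ a theory and $X$ a weak model.*

1. *The symbols of $T$ may be given arbitrary values in $X$, in order, each of the sort determined by the interpretation built so far. If the equations of $T$ hold, there is an interpretation $\mathrm{Syn}(T)\to X$ with these values, up to isomorphism for functor symbols.*
2. *For two interpretations $F$ and $F'$, any successive choice of components at the category, functor and profunctor symbols that makes the element symbols natural extends to an equivalence $F\simeq F'$.*
3. *For two such equivalences $u$ and $u'$, any family $\mu_A$ at the category symbols that is compatible with the functor and profunctor symbols extends uniquely to an isomorphism $u\cong u'$.*

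*In particular, for empty $T$ an interpretation exists, any two are equivalent, and any two equivalences are uniquely isomorphic.*

*Proof.* For 1, lift each value along the biequivalence $E$. The equations hold in $X^\sharp$ because $E$ is injective on parallel cells. Lemma 1 gives a strict morphism $\mathrm{Syn}(T)\to X^\sharp$, which we compose with $E$.

The data in 2 are a model of $T$ in $\mathrm{Gl}(F,F')$ lying over the tautological one in $\mathrm{Syn}(T)$. The equations hold because the projection is injective on parallel cells. Lemmas 1 and 4 give a strict morphism $\mathrm{Syn}(T)\to\mathrm{Gl}(F,F')$, which is a section by freeness.

Existence in 3 is the same argument for $N(u,u')$. By the last sentence of Lemma 4, every section of $N(u,u')$ is a strict morphism. So it is determined by its values on the symbols. ∎

Without presheaf connectives, $\mathrm{Syn}(T)$ with identity isomorphisms is itself a weak model, so Theorem 5 gives completeness as well. For completeness with respect to natural isomorphisms we need one more principle.

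Suppose the unit is in $\mathcal S$. Call a strict model *extensional* if, for each chosen cone $\omega$, every isomorphism of cones $\omega p\cong\omega q$ is induced by exactly one natural isomorphism $p\cong q$. This condition is generalized algebraic. It is imposed on the syntax by one element former for each category connective, with its $\beta$ and $\eta$ laws. Lemma 1 holds for this extension with the same proof.

**Corollary 1.** *With the extensionality rules, $\mathrm{Syn}(T)$ is a virtual equipment and a weak model for its natural isomorphisms. Theorem 5 holds for every $X$ of this kind. So the syntax is sound and complete for these virtual equipments, and for empty $T$ it is initial among them up to equivalence.*

*Proof.* Extensionality says exactly that the chosen cones are generic. We check that the three strict models used in Theorem 5 are extensional.

For $X^\sharp$, the map $E$ preserves units and is bijective on cells. So it is bijective on natural isomorphisms and on isomorphisms of cones, and $E\omega$ is generic. For $N$, every cell of $M$ with boundary in $N$ belongs to $N$.

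For $\mathrm{Gl}$, take an isomorphism between the cones of $(p,u_p)$ and $(q,u_q)$. In $M$ it is induced by a unique $\rho:p\cong q$. For $\rho$, equation (3) reads $u_q\circ(u_WF\rho)=(F'\rho\,u_I)\circ u_p$. So there is a unique component $u'_q$ that makes $\rho$ natural. An isomorphism of cones in $M$ and a lift of its source determine the lift of its target, again by (3). Hence $(q,u'_q)$ and $(q,u_q)$ have the same cone, and strict universality gives $u'_q=u_q$. ∎

Uniqueness cannot extend to the meanings of the meta-level types. Ordinary relations presented with truth values in $\{0,1\}$, or in $\mathbb N$, give biequivalent strict models of the presheaf-free connectives. Yet $\mathrm{Prof}\,1\,1$ denotes a two-element set in one and an infinite set in the other.

## 5 Related and Future Work

Arkor and McDermott [1, Theorem A.1] replace a virtual double category with restrictions by an equivalent split one with the same vertical category. They also strictify horizontal units and composition. Nasu [14] obtains a biadjunction between specifications and cartesian fibrational virtual double categories, and gives rules for several further constructors. Our Theorems 3–5 cover every combination of VETT's connectives, including both presheaf connectives, and need the category connectives only up to equivalence.

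A unit rule with surrounding context is displayed in [15, Appendix A.3] and used in [14]. Our action rules are a version of it without explicit substitutions, so Theorem 2 is a modest step. What is new there is Theorem 1, which says when such a rule is necessary. The difference between pre-units and units is Hermida's distinction between universal and strongly universal arrows [6]. Nasu's rules relating the unit to products and comprehension are close to our extensionality rules.

Our methods have several sources. Replacing an object by its generalized elements follows Bénabou's splitting, as used by Hofmann [7], and resembles Myers's embedding of virtual equipments [13]. The strict presheaf objects are analogous to Hofmann–Streicher universes [9]. Castellan, Clairambault and Dybjer [4] prove that a strictly free syntax is also free up to isomorphism, in the case of dependent type theory. Lemma 1 is a standard gluing argument, akin to conservativity for two-level type theory [12].

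Two questions remain. We have proved uniqueness for closed judgments over an arbitrary theory, but not for morphisms of weak hyperdoctrines in the fragments without universe types. Also, presheaf objects with stronger or size-relative universal properties are studied by Koudenburg [11] and by Arkor and McDermott [2]. It would be useful to add rules for them to VETT and to extend Construction 4 accordingly.

## A Details of Semantics

### A.1 Comparison Cells

**Lemma 5.** *Let $\vec\chi:\Phi'\to\Phi$ be a row of cartesian cells whose frames $w_0,\dots,w_n$ are equivalences. Then $\phi\mapsto\phi[\vec\chi]$ is a bijection $X(\Phi;f,g;S)\to X(\Phi';fw_0,gw_n;S)$. For $n=1$ it preserves and reflects cartesian cells.*

*Proof.* Choose $\rho_i:1\cong w_i\bar w_i$, and factor $\rho_{i-1}\cdot1_{R_i}\cdot\rho_i=\chi_i[\bar\chi_i]$. The $\bar\chi_i$ are cartesian, with equivalences $\bar w_i$ as frames. By (R), precomposition with the $\chi_i$ and then with the $\bar\chi_i$ is a reframing, hence bijective. So the first map is injective and the second is surjective. The same argument applied to the $\bar\chi_i$ shows that the second is injective. Hence both are bijective. The last claim holds because cartesian cells are closed under composition and reframing. ∎

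*Proof of Lemma 2.* A cartesian $\pi$ framed by $(v,w)$ is a cartesian cell framed by $(1,w)$ followed by one framed by $(v,1)$. So Lemma 5 gives the claim about $\varepsilon[-,\pi]$. Existence and uniqueness of the comparison cell $k$ now follow from the universal properties. We show that $k$ is cartesian. For products this is immediate.

*Tensors.* The cell $(P',Q')\to(P\odot Q)(f,g)$ is a row as in Lemma 5, followed by the opcartesian cell out of $(P(f,1),Q(1,g))$. It is therefore opcartesian. So $P'\odot Q'\to(P\odot Q)(f,g)$ is invertible.

*Homs.* Let $\pi_1:P'\to P$ and $\pi_2:Q'\to Q$ be the given cells, so that $\varepsilon[k,\pi_1]=\pi_2[\varepsilon']$. For a cell $\psi$ with right frame $b$, and the cartesian cell $\pi:P'(b,1)\to P'$, we have
$$\varepsilon[k[\psi],\pi_1[\pi]]=\pi_2[\varepsilon'[\psi,\pi]].$$
The maps $\varepsilon[-,\pi_1[\pi]]$, $\pi_2[-]$ and $\varepsilon'[-,\pi]$ are bijective. Hence so is $k[-]$.

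*Units.* Let $\bar k$ be the comparison cell for an inverse equivalence. Precomposing with $\eta$ shows that $k[\bar k]$ and $\bar k[k]$ are reframed identities, so they are cartesian. In the sequence of maps $k[-]$, $\bar k[-]$, $k[-]$, both consecutive composites are therefore bijective. Hence all three maps are. ∎

### A.2 Gluing

*Proof of Lemma 4.* An object is small when its image in $M$ is. By (R), composites of natural cells are natural, so $\mathrm{Gl}$ is a virtual double category.

We use the following cancellation principle. Suppose all cells in a composite but one are natural. Then the two sides of (3) for the composite arise from the two sides for the remaining cell by composing with fixed cells and reframing. If that operation is injective, naturality of the composite implies naturality of the remaining cell.

**Restrictions.** Let $\chi:R(f,g)\to R$ be the chosen cell. Since $F'\chi$ is cartesian, exactly one component $u_{R(f,g)}$ makes $\chi$ natural. It is cartesian because $u_f\cdot u_R[F\chi]\cdot u_g$ is. Cancelling $F'\chi$ shows that $\chi$ is cartesian in $\mathrm{Gl}$. Uniqueness of the component gives splitness.

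**Set connectives.** By Lemma 2, exactly one component makes the universal cells natural. These cells remain universal in $\mathrm{Gl}$, by cancelling the following operations:

- for units and tensors, precomposition with the $F$-image of the opcartesian cell;
- for products, composition with the $F'$-images of the projections;
- for right homs, the map $F'\varepsilon[-,\pi]$, where $\pi=F'\chi[u_{P(v,1)}]$ and $\chi:P(v,1)\to P$ is the chosen cell.

The last map is injective by Lemma 2, because the frame of $\pi$ at the bound object is the equivalence $u_C$. Left homs are dual. A restriction of a natural cell is natural, by cancelling a cartesian cell. So uniqueness of components gives strict stability under restriction.

**Category connectives.** Let $\omega$ be the chosen cone, with vertex $W$. The components at its arguments induce a morphism $u_!$ from cones over their $F$-images to cones over their $F'$-images. For products and graphs, $u_!$ composes with $u_A$, $u_B$ and $u_R$. For $\mathcal P^-C$, it restricts along an inverse of $u_C$, and the proof of Lemma 5 gives a cartesian cell $S\to u_!S$ framed by $(u_C,1)$. The case $\mathcal P^+C$ is dual. Since the components are equivalences and cartesian cells, $u_!$ is an equivalence on fibres.

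A lift to $\mathrm{Gl}$ of a cone $\xi$, with vertex $(I,u_I)$, is exactly an arrow $u_!F\xi\to F'\xi$ over $u_I$. For products and graphs this is the definition, and for presheaves it follows from Lemma 5.

Both $u_!F\omega$ and $F'\omega$ are generic. Choose any arrow $m$ from the first to the second. It lies over an equivalence $u_W$, and so it lifts $\omega$.

For $p:I\to W$, the constraints and the images of the chosen cartesian cells give arrows
$$k:u_!F(\omega p)\to u_!F\omega\ \text{ over }Fp,\qquad k':F'(\omega p)\to F'\omega\ \text{ over }F'p.$$
The lift $n$ of $\omega p$ induced by a component $u_p$ is characterized by
$$k'n=u_p\cdot(mk).\tag{4}$$
Since $F'\omega$ is generic, each $n$ arises from exactly one $u_p$. So the lifted cone is strictly universal.

**The model $N$.** Conjugation by the $\mu_A$ turns components relative to the $u_A$ into components relative to the $u'_A$. It respects pasting, and by (R) it preserves naturality. An arrow is compatible exactly when the conjugate of its $u$-component is its $u'$-component.

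The component at a restriction or a set connective is the only one that makes the chosen cells natural. So compatible arrows are closed under these operations. The universal properties are inherited, because $N$ contains all cells between its arrows.

Now take a category connective with compatible arguments. After conjugating at the arguments, $u$ and $u'$ give parallel arrows $m,m':u'_!F\omega\to F'\omega$, over $u_W$ and $u'_W$ respectively. The cone $\omega$ is compatible exactly when $m'=\mu_W\cdot m$. By genericity this has exactly one solution $\mu_W$. By the bijection (4), an arrow $p$ is then compatible exactly when $\omega p$ is. So $\omega$ is strictly universal in $N$. ∎

### A.3 Indexed Models

*Proof of Theorem 4.* We suppress the constraints of the pseudofunctor $X$. For each $\tau:\Delta'\to\Delta$, fix one strict structure on $\mathrm{Gl}_\tau=\mathrm{Gl}(E\,\mathrm{pr}_1,\ \tau^*E\,\mathrm{pr}_2)$ over $(X^{\Delta'})^\sharp\times(X^\Delta)^\sharp$. An object of $M^\Gamma$ consists of:

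- an object $A_\sigma$ of $(X^\Delta)^\sharp$ for each $\sigma:\Delta\to\Gamma$;
- equivalences $u^{\sigma,\tau}:EA_{\sigma\tau}\to\tau^*EA_\sigma$;
- isomorphisms $\mu^{\sigma,\tau,\upsilon}:\upsilon^*u^{\sigma,\tau}\circ u^{\sigma\tau,\upsilon}\cong u^{\sigma,\tau\upsilon}$ and $\iota^\sigma:1\cong u^{\sigma,1}$, satisfying the associativity and unit laws of a pseudofunctor.

An arrow is a family of arrows with components at each $(\sigma,\tau)$, compatible with $\mu$ and $\iota$. Cells and isomorphisms are families that commute with these components.

This is a strict model. Start from the product of the $(X^\Delta)^\sharp$ over all $\sigma$. Pulling back the $\mathrm{Gl}_\tau$ adjoins the $u^{\sigma,\tau}$. A fibre product of models of the form $N$ then adjoins $\mu$ and $\iota$. Each law equates two isomorphisms between equivalences. By the uniqueness in Lemma 4, the objects satisfying the laws are closed under the category connectives.

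Reindexing along $\gamma$ sends $(A_\sigma)$ to $(A_{\gamma\sigma})$, and is strictly functorial. It is a strict morphism, because all choices were made in the $(X^\Delta)^\sharp$ and the $\mathrm{Gl}_\tau$.

The interpretation is $A\mapsto EA_1$. The $u^{1,\gamma}$ make it commute with reindexing up to equivalence, with coherence given by $\mu$ and $\iota$. It is surjective on objects and on small objects: given $B$, take $A_\sigma=y(\sigma^*B)$.

Let $a$ be a vertical or horizontal arrow between $EA_1$ and $EB_1$. Each $E$ is a biequivalence and each $u^{1,\sigma}$ is an equivalence. So we can choose arrows $a_\sigma$, with components $w^\sigma$ from $Ea_\sigma$ to $\sigma^*a$. Let the component at $(\sigma,\tau)$ be the unique one whose composite with $\tau^*w^\sigma$ is conjugate to $w^{\sigma\tau}$ by $\mu^{1,\sigma,\tau}$.

Compatibility with $\mu$ and $\iota$ can be tested after composing with a reindexing of $w^\sigma$. There it becomes the associativity law at $(1,\sigma,\tau,\upsilon)$ and the unit law. Conjugating $w^1$ by $\iota^1$ gives $Ea_1\cong a$, and for horizontal arrows we may choose $Ea_1=a$.

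Finally, a cell or isomorphism of $X^\Gamma$ has exactly one lift at each $\sigma$ that commutes with the components at $(1,\sigma)$. This holds because those components are equivalences, isomorphisms and cartesian cells, and $E$ is bijective on cells and isomorphisms. Commutation at $(\sigma,\tau)$ follows by cancelling the components at $(1,\sigma)$ and using $\mu^{1,\sigma,\tau}$. So the interpretation is a biequivalence. ∎
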